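\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Homometric direct sums of planar lattice-convex sets:\\
an elementary proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a planar lattice $\bM$ be the direct sum of a sublattice $\bL$ and a finite
set $T$, and let $S\subseteq\bL$. Averkov and Langfeld determined all cases in
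which $S\oplus T$ and $S\oplus(-T)$ are lattice-convex and nontrivially
homometric. Their proof combines the exact planar flatness theorem, an
inequality between area and lattice width, an earlier classification for tiles
of width one, and a computer enumeration.

We give a short proof that needs none of these. We translate $T$ by a shortest
vector of $\bM$ and reduce modulo $\bL$. One pigeonhole inequality then either
produces a center of symmetry of $T$ or shows that $T$ consists of two rows.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification.}
Primary: 52C05; Secondary: 05B10, 52C20.

\smallskip
\noindent\emph{Key words and phrases.}
Covariogram, direct sum, homometric sets, lattice-convex set, lattice tiling.

\section{Introduction}

Only elementary facts on polytopes and lattices are required. The least obvious
one is the following consequence of Pick's formula: if a triangle with vertices
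$o,u,u'$ in a planar lattice contains no further lattice point, then $u,u'$ is a
basis of the lattice.

We write $\N=\{1,2,\dots\}$, $o$ for the origin and $\sprod{\cdot}{\cdot}$ for
the scalar product of $\R^d$. The Minkowski sum $X+Y$ is \emph{direct}, and is
written $X\oplus Y$, if $(x,y)\mapsto x+y$ is injective on $X\times Y$. A set $X$
is \emph{centrally symmetric} if $X=z-X$ for some $z\in\R^d$. All lattices have
full rank. A subset $K$ of a lattice $\bM$ is \emph{$\bM$-convex} if
$K=\bM\cap\conv(K)$.

\paragraph{Covariogram problems.}
The \emph{covariogram} of a finite set $K\subseteq\R^d$ is
$g_K(x):=|K\cap(K+x)|$. Finite sets with equal covariograms are
\emph{homometric}. They are \emph{nontrivially homometric} if, in addition, no
translation and no point reflection maps one onto the other. For planar convex
bodies, with area in place of cardinality, nontrivial homometry does not occur
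\cite{AB09}. For planar lattice-convex sets it does, as was found by Daurat,
G\'erard and Nivat \cite{DGN05} and by Gardner, Gronchi and Zong \cite{GGZ05}.
Averkov and Langfeld \cite{AL12} placed these examples in an infinite family
built from direct sums.

\paragraph{Homometric pairs arising from tilings.}
By a \emph{tiling} we mean a triple $(\bM,\bL,T)$ in which $\bL\subseteq\bM$ are
lattices and $\bM=\bL\oplus T$. In other words, the \emph{tile} $T$ is a system
of representatives of the finite group $\bM/\bL$. Then $(\bM,\bL,-T)$ is a tiling
as well, and one has the following well-known source of homometric pairs; see
\cite[Proposition~1.1]{AL16}.

\begin{proposition}[Direct sums and homometry]\label{prp:hom}
Let $(\bM,\bL,T)$ be a tiling and let $S\subseteq\bL$ be finite and nonempty.
Then $S\oplus T$ and $S\oplus(-T)$ are homometric. The homometry is nontrivial
exactly when neither $S$ nor $T$ is centrally symmetric.
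\end{proposition}

The difficulty is to decide when these two sets are also $\bM$-convex. In
\cite[Theorem~2.4]{AL16}, Averkov and Langfeld proved that in the plane the only
nontrivial solutions are those of \cite{AL12}. Their proof, the only earlier one
that we know of, bounds the lattice width of $T$ by Hurkens' flatness theorem
\cite{Hur90}. Tiles of width one are handled by
\cite[Theorem~2.5 and Corollary~2.6]{AL12}. For the other tiles, an inequality of
Averkov and Wagner \cite{AW12} and Minkowski's first theorem confine $|T|$ to
$\{7,\dots,18\}$, and the remaining candidates are enumerated with Magma.

\paragraph{New contributions.}
We prove the classification in full, without a computer and without quoting any
of the results just listed. The convexity of $S\oplus T$ is governed by the dual
lattice $\bL^*:=\{u\in\R^d:\sprod{u}{x}\in\Z\text{ for all }x\in\bL\}$. For a
finite nonempty set $K$ put
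\[
 h(K,u):=\max_{x\in K}\sprod{u}{x},\qquad w(K,u):=h(K,u)+h(K,-u),
\]
and, following \cite{AL16}, let
\[
 W(T,\bL):=\{u\in\bL^*\setminus\{o\}: w(T,u)<1\}.
\]
We call the elements of $W(T,\bL)$ \emph{thin} vectors. The proof has two parts.

\begin{enumerate}[I.]
\item \emph{Reduction to three thin directions.} This part is due to Averkov and
Langfeld, and we reprove it in condensed form. It comprises
Theorem~\ref{thm:convex}, Lemma~\ref{lem:basis} and the identity \eqref{eq:TR};
compare \cite[Theorem~2.1, Lemmas~4.1 and~4.5\,(a),\,(b)]{AL16}.

\item \emph{Tiles with three thin directions.} This is where \cite{AL16} uses the
geometry of numbers and the computer, and where our argument is new. We add a
shortest vector of $\bM$ to the points of $T$ and record the ``carries'' that
arise in reducing modulo $\bL$. The points with a given carry lie in a small
parallelogram, yet are far apart. With one exception this forces two opposite
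corners of the parallelogram into $T$, and these yield a center of symmetry
(Lemma~\ref{lem:sym}). The exception is the tile of \cite{AL12}.
\end{enumerate}

Cutting a translation of a fundamental domain into pieces according to carries is
a classical device, familiar from the three-distance theorem \cite{Sos58}. We
borrow the idea but no result about it.

\paragraph{Structure of the paper.}
Section~\ref{sec:results} contains the statements. The facts valid in every
dimension are proved in Section~\ref{sec:alldim}, and the classification in
Section~\ref{sec:plane}. Section~\ref{sec:examples} traces the argument on two
examples.

\section{Main results}\label{sec:results}

The first statement is \cite[Theorem~2.1]{AL16}. In that paper the tile is always
assumed to be $\bM$-convex; we never need this assumption.

\begin{theorem}[Convexity of $S\oplus T$]\label{thm:convex}
Let $(\bM,\bL,T)$ be a tiling in $\R^d$ and let $S\subseteq\bL$ be finite and
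$d$-dimensional. Each of the following conditions implies the next.
\begin{enumerate}[(a)]
\item $S$ is $\bL$-convex and all facets of $\conv(S)$ have thin normal vectors.
\item $S\oplus T$ is $\bM$-convex.
\item $S$ is $\bL$-convex and all facets $F$ of $\conv(S)$ that satisfy
$\aff(F)\subseteq F+\bL$ have thin normal vectors.
\end{enumerate}
\end{theorem}

For $d=2$ the three conditions are equivalent, since the translates of an edge
$F$ by the integer multiples of its edge vector cover $\aff(F)$.

We call a planar tiling $(\bM,\bL,T)$ \emph{trapezoidal} if there are $k\in\N$,
$v\in\bM$, a basis $a_1,a_2$ of $\bM$ and a basis $b_1,b_2$ of $\bL$ with
\begin{align}
 & b_1=(k+1)a_1-a_2,\qquad b_2=ka_1+a_2, \label{eq:b}\\
 & T+v=\{0,\dots,k\}a_1\ \cup\ \bigl(\{0,\dots,k-1\}a_1+a_2\bigr). \label{eq:T}
\end{align}
The core of the classification is the next theorem. For two-dimensional
$\bM$-convex tiles it is implicit in the computer-assisted argument of
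\cite[Section~4]{AL16}.

\begin{theorem}[Tiles with three thin directions]\label{thm:tile}
Let $(\bM,\bL,T)$ be a planar tiling with three pairwise nonparallel thin
vectors. Then $T$ is centrally symmetric or the tiling is trapezoidal.
\end{theorem}

From these two theorems we obtain \cite[Theorem~2.4]{AL16}.

\begin{theorem}[Classification in the plane]\label{thm:main}
For a planar tiling $(\bM,\bL,T)$ and a set $S\subseteq\bL$, the following are
equivalent.
\begin{enumerate}[(i)]
\item The sets $S\oplus T$ and $S\oplus(-T)$ are $\bM$-convex and nontrivially
homometric.
\item The tiling is trapezoidal, with $b_1,b_2$ as in \eqref{eq:b} and
\eqref{eq:T}; the set $S$ is finite, two-dimensional, $\bL$-convex and not
centrally symmetric; and each edge of $\conv(S)$ is parallel to one of $b_1$,
$b_2$, $b_2-b_1$.
\end{enumerate}
\end{theorem}

\section{Proofs for arbitrary dimension}\label{sec:alldim}

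For Proposition~\ref{prp:hom} we use the generating functions of Rosenblatt and
Seymour \cite{RS82}, as suggested in \cite[Remark~3.1]{AL16}.

\begin{proof}[Proof of Proposition~\ref{prp:hom}]
To a finite set $K\subseteq\bM$ assign $f_K:=\sum_{x\in K}Z^x$ in the group ring
$\Z[\bM]$. This is a ring of Laurent polynomials, hence an integral domain. We
have $f_{X\oplus Y}=f_Xf_Y$ and $f_Kf_{-K}=\sum_x g_K(x)Z^x$. For both
$K=S\oplus T$ and $K=S\oplus(-T)$ the latter product equals
$f_Sf_{-S}f_Tf_{-T}$, so the two sets are homometric.

The homometry is trivial if and only if, for some $z\in\bM$, one has
$f_Sf_T=Z^zf_Sf_{-T}$ or $f_Sf_T=Z^zf_{-S}f_T$. After cancelling the common
factor, these equations read $T=z-T$ and $S=z-S$, respectively.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $(\bM,\bL,T)$ be a tiling and $S\subseteq\bL$. Then $S\oplus T$ is
$\bM$-convex if and only if, for all $x\in\bL$ and $t\in T$,
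\begin{equation}\label{eq:crit}
 x+t\in\conv(S)+\conv(T)\quad\Longrightarrow\quad x\in S.
\end{equation}
In particular, if $S\oplus T$ is $\bM$-convex, then $S$ is $\bL$-convex.
\end{lemma}

\begin{proof}
We have $\conv(S\oplus T)=\conv(S)+\conv(T)$. Each point of $\bM$ is uniquely of
the form $x+t$, and it belongs to $S\oplus T$ exactly when $x\in S$. For the last
assertion apply \eqref{eq:crit} to $x\in\bL\cap\conv(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
(a)\,$\Rightarrow$\,(b): Let $x,t$ satisfy the premise of \eqref{eq:crit}, and let
$u$ be a thin outer normal of a facet of $\conv(S)$. Then
\[
 \sprod{u}{x}\le h(S,u)+h(T,u)-\sprod{u}{t}\le h(S,u)+w(T,u)<h(S,u)+1 .
\]
Since $\sprod{u}{x}$ and $h(S,u)$ are integers, $\sprod{u}{x}\le h(S,u)$. Thus $x$
satisfies all facet inequalities, and $x\in\bL\cap\conv(S)=S$.

(b)\,$\Rightarrow$\,(c): By Lemma~\ref{lem:crit}, $S$ is $\bL$-convex. Let $F$ be
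a facet with $\aff(F)\subseteq F+\bL$, let $u$ be its primitive outer normal in
$\bL^*$, and suppose that $w(T,u)\ge1$. Then there are $t,t'\in T$ and a point $y$
of the segment $[o,t'-t]$ with $\sprod{u}{y}=1$. As $u$ is primitive, some
$z\in\bL$ has $\sprod{u}{z}=h(S,u)+1$. Now $z-y\in\aff(F)\subseteq F+\bL$, so
$F+y$ contains a point $x\in\bL$. We get $x+t\in F+[t,t']$, and \eqref{eq:crit}
gives $x\in S$. This contradicts $\sprod{u}{x}=h(S,u)+1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:tile} and~\ref{thm:main}}\label{sec:plane}

The plan is as follows. Lemma~\ref{lem:basis} provides convenient coordinates,
Lemma~\ref{lem:carry} counts the carries, and Lemma~\ref{lem:sym} finds a center
of symmetry in all cases but one. The remaining case gives the trapezoid.

\begin{lemma}\label{lem:basis}
If a planar tiling has three pairwise nonparallel thin vectors, then it has thin
vectors $u_1,u_2,u_3$ with $u_1+u_2+u_3=o$, any two of which form a basis of
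$\bL^*$.
\end{lemma}

\begin{proof}
The set $\{u\in\R^2:w(T,u)<1\}$ is convex and symmetric about $o$. Choose linearly
independent thin vectors $u_1,u_2$ with $|\det(u_1,u_2)|$ minimal. A further point
of $\bL^*$ in the triangle $\conv\{o,u_1,u_2\}$ would be thin and would have a
smaller nonzero determinant with $u_1$ or $u_2$. Hence $u_1,u_2$ is a basis of
$\bL^*$. By assumption, some $u=\lambda u_1+\mu u_2$ with nonzero integers
$\lambda,\mu$ is thin. Changing the signs of $u_1,u_2$ if necessary, we have
$\lambda,\mu\ge1$. Then
\[
 u_1+u_2=\frac{u+(\mu-1)u_1+(\lambda-1)u_2}{\lambda+\mu-1}
\]
is a convex combination of thin vectors, and we can take $u_3:=-u_1-u_2$.
\end{proof}

From here until the end of the proof of Theorem~\ref{thm:tile}, fix a tiling as in
that theorem and put $n:=|T|=|\bM/\bL|$. A single point is centrally symmetric, so
we assume $n\ge2$. With $u_1,u_2,u_3$ from Lemma~\ref{lem:basis}, we identify
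$x\in\R^2$ with the triple
\[
 (x_1,x_2,x_3),\qquad x_i:=n\sprod{u_i}{x},\qquad x_1+x_2+x_3=0,
\]
and use the norm $\|x\|:=\max_i|x_i|$. (The symbols $u_i$, $a_i$, $b_i$ continue to
denote vectors.) The lattice $\bL$ consists of the points whose coordinates are
multiples of $n$; it has the basis
\[
 e:=(n,0,-n),\qquad f:=(0,n,-n).
\]
Since $n\bM\subseteq\bL$, the points of $\bM$ have integer coordinates. Thinness of
the $u_i$ therefore says that
\begin{equation}\label{eq:diam}
 \|t-t'\|\le n-1\qquad\text{for all }t,t'\in T.
\end{equation}

Let $m$ be a nonzero vector of $\bM$ of smallest norm. After renumbering the $u_i$
and replacing $m$ by $-m$ if necessary, we have
\[
 m=(p,q,-r),\qquad 0\le p\le q,\qquad r=p+q=\|m\|.
\]
Here $q\ge1$, and $r\le n-1$ by \eqref{eq:diam}. For $t\in T$ write
\[
 t+m=\pi(t)+c(t)\qquad\text{with }\pi(t)\in T,\ c(t)\in\bL,
\]
and call $c(t)$ the \emph{carry} of $t$. The map $\pi$ represents translation by
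$m$ in $\bM/\bL$, so it is a permutation of $T$.

\begin{lemma}\label{lem:carry}
Exactly $p$ points of $T$ have carry $e$, exactly $q$ have carry $f$, and all
others have carry $o$.
\end{lemma}

\begin{proof}
The coordinates of $c(t)=m+(t-\pi(t))$ are multiples of $n$, and by
\eqref{eq:diam} they differ from those of $m$ by at most $n-1$. So the first two
lie in $\{0,n\}$ and the third lies in $\{0,-n\}$. As their sum is zero,
$c(t)\in\{o,e,f\}$. Since $\pi$ is a permutation,
$\sum_{t\in T}c(t)=nm=pe+qf$, which gives the two counts.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{lem:sym}
If $m\ne(1,1,-2)$, then $T$ is centrally symmetric.
\end{lemma}

\begin{proof}
Let $\alpha:=\min_{t\in T}t_2$ and $\beta:=\min_{t\in T}t_3$. By \eqref{eq:diam},
$T$ lies in the parallelogram
\[
 R:=\{x:\ \alpha\le x_2\le\alpha+n-1,\ \ \beta\le x_3\le\beta+n-1\}.
\]
No two distinct points of $R$ are congruent modulo $\bL$, whereas every point of
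$\bM$ is congruent to a point of $T$. Hence
\begin{equation}\label{eq:TR}
 T=\bM\cap R.
\end{equation}

Let $B$ be the set of the $q$ points with carry $f$. For $t\in B$, both $t$ and
$\pi(t)=t+(p,\,q-n,\,n-r)$ lie in $R$, and so
\begin{equation}\label{eq:box}
 \alpha+n-q\le t_2\le\alpha+n-1,\qquad \beta\le t_3\le\beta+r-1 .
\end{equation}
Thus two distinct points of $B$ differ by less than $r$ in the second and in the
third coordinate. Their difference has norm at least $r$ by the choice of $m$, so
they differ by at least $r$ in the first coordinate. Let $s$ and $s'$ be the points
of $B$ with the largest and the smallest first coordinate, respectively; $s=s'$ if
$q=1$. Then
\begin{equation}\label{eq:key}
 (q-1)r\ \le\ s_1-s'_1\ =\ (s'_2-s_2)+(s'_3-s_3)\ \le\ (q-1)+(r-1).
\end{equation}
The leftmost term minus the rightmost term equals $(q-2)(r-1)$. This is negative
only if $q=1$ and $r\ge2$, that is, only if $m=(1,1,-2)$. So equality holds
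throughout \eqref{eq:key}, and $s,s'$ are opposite corners of the region
\eqref{eq:box}:
\[
 (s_2,s_3)=(\alpha+n-q,\ \beta),\qquad (s'_2,s'_3)=(\alpha+n-1,\ \beta+r-1).
\]
The point $z:=s'+\pi(s)$ of $\bM$ therefore has $z_2=2\alpha+n-1$ and
$z_3=2\beta+n-1$. Consequently $z-R=R$ and $z-\bM=\bM$, and \eqref{eq:TR} gives
$z-T=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tile}]
Suppose that $T$ is not centrally symmetric, so that $m=(1,1,-2)$ by
Lemma~\ref{lem:sym}. Split $T$ into \emph{rows}, that is, maximal progressions
$t,t+m,\dots,t+jm$. A point is the last one of its row exactly when its carry is
nonzero. By Lemma~\ref{lem:carry} there are two rows, and their last points have
the carries $e$ and $f$.

Since $\|m\|=2$, inequality \eqref{eq:diam} allows at most $(n+1)/2$ points in a
row. The rows have different sizes, for otherwise a point reflection would
exchange them. Hence $n=2k+1$ for some $k\in\N$, and the sizes are $k+1$ and $k$.
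Translating $T$ by a vector of $\bM$, which does not change the carries, we let the
longer row start at $o$. Put $a_1:=m$ and let $a_2$ be the first point of the
shorter row. Then \eqref{eq:T} holds.

The permutation $\pi$ moves each point that is not last in its row to the next
point of that row. So it maps the last points $ka_1$ and $(k-1)a_1+a_2$ to the
first points $o$ and $a_2$, in some order. If $\pi(ka_1)=o$, then the carry of
$ka_1$ is $(k+1)m$, which is neither $e$ nor $f$. Thus $\pi(ka_1)=a_2$ and
$\pi((k-1)a_1+a_2)=o$, and the carries of the two last points are
\[
 b_1:=(k+1)a_1-a_2\qquad\text{and}\qquad b_2:=ka_1+a_2 .
\]
So $\{b_1,b_2\}=\{e,f\}$ is a basis of $\bL$. Finally, the subgroup
$\Z a_1+\Z a_2$ of $\bM$ contains $\bL$ and $T$, and therefore equals $\bM$.
\end{proof}

It remains to compute the thin vectors of a trapezoidal tiling.

\begin{lemma}\label{lem:trap}
For a trapezoidal tiling, $T$ is not centrally symmetric and
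\[
 W(T,\bL)=\{\pm b_1^*,\ \pm b_2^*,\ \pm(b_1^*+b_2^*)\},
\]
where $b_1^*,b_2^*$ is the basis dual to $b_1,b_2$. In particular, a segment has a
thin normal vector if and only if it is parallel to $b_1$, $b_2$ or $b_2-b_1$.
\end{lemma}

\begin{proof}
We may assume $v=o$. A point reflection preserving $T$ would exchange the two parts
in \eqref{eq:T}, but these have different sizes.

Let $n=2k+1$. By \eqref{eq:b}, $na_1=b_1+b_2$ and $na_2=(k+1)b_2-kb_1$. So the
scalar products of $ia_1+ja_2$ with $nb_1^*$, $nb_2^*$ and $n(b_1^*+b_2^*)$ are
\[
 i-kj,\qquad i+(k+1)j,\qquad 2i+j .
\]
On $T$ these lie in $[-k,k]$, $[0,2k]$ and $[0,2k]$, respectively. As $2k<n$, the
six listed vectors are thin.

Conversely, let $u$ be thin. The vectors $a_1$, $b_1-a_1=ka_1-a_2$ and
$b_2-a_1=(k-1)a_1+a_2$ are differences of points of $T$, so their scalar products
with $u$ lie in $(-1,1)$. Replacing $u$ by $-u$ if necessary, we have
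$0\le\sprod{u}{a_1}<1$. Then the integers $\sprod{u}{b_1}$ and $\sprod{u}{b_2}$ lie
in $(-1,2)$, and hence $u\in\{b_1^*,b_2^*,b_1^*+b_2^*\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(ii)\,$\Rightarrow$\,(i): By Lemma~\ref{lem:trap}, each edge of $\conv(S)$ has a
normal vector in $W(T,\bL)=W(-T,\bL)$. Theorem~\ref{thm:convex}, applied to $T$ and
to $-T$, shows that $S\oplus T$ and $S\oplus(-T)$ are $\bM$-convex. Neither $S$ nor
$T$ is centrally symmetric, so Proposition~\ref{prp:hom} completes this direction.

(i)\,$\Rightarrow$\,(ii): Nontrivially homometric sets are finite and nonempty,
hence so is $S$. By Proposition~\ref{prp:hom}, neither $S$ nor $T$ is centrally
symmetric, and by Lemma~\ref{lem:crit}, $S=\bL\cap\conv(S)$. If $\conv(S)$ were a
point, a segment or a parallelogram, with opposite vertices $s,s'$, then
$x\mapsto s+s'-x$ would preserve $\conv(S)$ and $\bL$, and thus $S$. So $\conv(S)$
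is a polygon with at least three pairwise nonparallel edges. By
Theorem~\ref{thm:convex} and the comment following it, all edges have thin normal
vectors. Now Theorem~\ref{thm:tile} shows that the tiling is trapezoidal, and
Lemma~\ref{lem:trap} gives the edge directions.
\end{proof}

\section{Examples}\label{sec:examples}

We illustrate the two outcomes of \eqref{eq:key}. In both examples $\bL$ is spanned
by $e=(n,0,-n)$ and $f=(0,n,-n)$, and points are triples with sum zero.

\begin{example}[The trapezoid]
Let $n=2k+1$, let $\bM$ consist of the integer triples with $x_2\equiv x_1\pmod n$,
and define $T$ by \eqref{eq:T} with $v=o$, $a_1=(1,1,-2)$ and $a_2=(-k,k+1,-1)$.
Then $b_1=e$, $b_2=f$ and $m=a_1$. The set $B$ is a single point, while the region
\eqref{eq:box} is a segment with two distinct endpoints. Here \eqref{eq:key} reads
$0\le0\le1$ and produces no symmetry.
\end{example}

\begin{example}[The seven-point hexagon]
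Let $n=7$, let $\bM$ consist of the integer triples with $x_2\equiv2x_1\pmod 7$, and
let
\[
 T=\{o,\ \pm(1,2,-3),\ \pm(2,-3,1),\ \pm(-3,1,2)\}.
\]
Up to a change of coordinates, this is the one tile returned by the computer search
in \cite{AL16}. For $m=(1,2,-3)$, the set $B$ consists of $s=(1,2,-3)$ and
$s'=(-2,3,-1)$, and \eqref{eq:key} reads $3\le3\le3$. We have $\pi(s)=(2,-3,1)$, so
Lemma~\ref{lem:sym} gives $z=s'+\pi(s)=o$, that is, $T=-T$.
\end{example}

\end{document}
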